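\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\ri}{\mathrm i}
\newcommand{\ef}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\st}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-rigid semistable objects]{Non-rigid semistable objects and the complex structure of stability spaces}
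\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc T$ be the derived category of a connected wild quiver or of a del Pezzo surface. We construct a bounded plurisubharmonic function on $\st(\mc T)$, which descends to $\st(\mc T)/\CC$ and is strictly plurisubharmonic on a non-empty open subset of the quotient.

The construction starts from an open set of King weights for which no semistable module is rigid. We find such a set for every wild quiver by an induction on perpendicular categories.

It follows that the stability space of an acyclic quiver can be biholomorphic to $\CC^n$, or to any algebraic variety, only if all components of the quiver are Dynkin or Euclidean. This proves the ``only if'' part of a conjecture of Dimitrov and Katzarkov.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of T. Bridgeland \cite{Br1}, the stability conditions on a triangulated category $\mc T$ are the points of a complex manifold $\st(\mc T)$, on which the group $\CC$ acts freely. E. Macr\`i \cite{Ma} showed how to explore this manifold by means of exceptional collections. Developing his method, G. Dimitrov and L. Katzarkov proved in \cite{DK1} that every stability condition $\sigma$ on the acyclic triangular quiver admits a full $\sigma$-exceptional collection, and deduced that the stability space is connected. T. Otani and D. Wu \cite{OW} extended both statements to all connected acyclic quivers. The subject of this paper is the complex structure of these spaces.

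\medskip

\noindent 1.1. The space $\st(D^b(Q))$ is biholomorphic to $\CC^n$ for the quivers of types $A$ and $\widetilde A$ (see \cite{Ok,BQS,HKK}). For the $l$-Kronecker quiver $K(l)$ with $l\geq 3$, it is the product of $\CC$ and a half-plane \cite{DK2}. In the latter paper Dimitrov and Katzarkov define a norm $\|D^b(Q)\|_\varepsilon$, which vanishes exactly in the Dynkin and Euclidean cases. They conjecture \cite[Conjecture 1.6]{DK2} that for every acyclic quiver
\begin{equation}\label{conj}
\st(D^b(Q))\cong \CC^n \quad\Longleftrightarrow\quad \|D^b(Q)\|_\varepsilon=0 .
\end{equation}
To our knowledge, the $K(l)$ are the only connected wild quivers for which this has been decided. In their case $\st/\CC$ is a Riemann surface, and the proof is an explicit uniformization. We prove the following theorem.

\begin{theorem}\label{main}
Let $\mc T$ be either $D^b(Q)$ for a connected wild acyclic quiver $Q$, or $D^b(X)$ for a complex del Pezzo surface $X$. There exists a continuous $\CC$-invariant plurisubharmonic function
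\[
u:\st(\mc T)\longrightarrow [0,1]
\]
such that $\{u>0\}$ is non-empty and the function induced on $\{u>0\}/\CC$ is smooth and strictly plurisubharmonic.
\end{theorem}

\begin{coro}\label{coro DK}
Let $Q$ be an acyclic quiver. If $\st(D^b(Q))$ is biholomorphic to $\CC^n$, or to any algebraic variety, then each connected component of $Q$ is Dynkin or Euclidean. In particular, the implication $\Rightarrow$ in \eqref{conj} holds.
\end{coro}

In the next corollary $\mc S$ is a connected component of $\st(\mc T)$ which meets $\{u>0\}$. For a quiver it is the entire space, by \cite{OW}. For $\PP^2$ one can take the component described by C. Li \cite{Li}.

\begin{coro}\label{coro geometry}
Let $\mc T$ be as in Theorem \ref{main}. Then:
\begin{itemize}
\item[\textbf{(a)}] No holomorphic map from a connected smooth algebraic variety to $\mc S$ has dense image.
\item[\textbf{(b)}] Each entire curve which meets $\{u>0\}$ lies in a $\CC$-orbit. The Kobayashi metric of $\mc S/\CC$ is non-degenerate at the points where $u>0$.
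\item[\textbf{(c)}] Each complete\footnote{That is, its flow is defined for all complex times.} holomorphic vector field on $\mc S$ is tangent to the $\CC$-orbits. Hence $\mc S$ is not of the form $\CC^2\times M$, and it has no generically semisimple Frobenius structure with complete unit and Euler fields.
\end{itemize}
\end{coro}

Part \textbf{(c)} concerns the expected relation between stability spaces and Frobenius manifolds (see \cite{Br3} and the introduction of \cite{OW}). In type $A$ the stability space is the base of the unfolding of a singularity, on which both fields are complete \cite{BQS,HKK}. We see that such a description is impossible for wild quivers, and also for $\PP^2$. An open embedding in a Frobenius manifold is not excluded.

\medskip

\noindent 1.2. We describe the steps of the proof in the order in which they appear.

It is easy to find central charges to which a given stability condition cannot be deformed. This alone does not distinguish a manifold from $\CC^n$, as Fatou--Bieberbach domains show. We need control of a whole connected piece of $\st(\mc T)$ lying over a neighbourhood of a real central charge. The obstacles are the exceptional objects: by turning around a hyperplane $Z(E)=0$, with $E$ exceptional, one reaches new sheets with different semistable objects. There are infinitely many such hyperplanes, and they have to be avoided.

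In Section \ref{sec wild} we show that this is possible. For each connected wild quiver we find an open cone of Schur roots $\alpha$, such that every non-zero module which is semistable for the weight $\ef{\alpha}{-}$ has negative Euler form with itself (Proposition \ref{good exists}).

In Section \ref{sec prel} we introduce an open set $\mc W\subset \st(\mc T)$, on which the objects of phase zero are the semistable modules for the weight $\im Z$. In Section \ref{sec NR} we single out a condition on a weight, called the \textit{NR property} (NR for non-rigid). We prove that no boundary point of $\mc W$ lies over a weight with this property.

The function $u$ is constructed in Section \ref{sec psh}. If $X_1,\dots,X_{n-1}$ are stable modules with independent classes, then on a suitable piece of $\mc W$ the coordinates $Z(X_j)$ omit the negative real axis. Their cube roots yield a local peak function. By Section \ref{sec NR} the piece cannot be left near the peak, so this function can be truncated and extended to the whole space.

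Sections \ref{sec Q} and \ref{sec dP} verify the hypotheses of this construction for wild quivers and for del Pezzo surfaces.

\medskip

\noindent 1.3. Section \ref{sec wild} rests on A. Schofield's theory of general representations, and on results of Baer, Kerner, Ringel, Strauss and Crawley-Boevey on wild hereditary algebras. It was guided by the pictures of Schur roots due to Derksen and Weyman \cite{DW}. Lemma \ref{W lemma} is a form of the familiar relation between King's and Bridgeland's stability (cf. \cite{Br4}). Truncating a local peak function is a standard device of pluripotential theory.

\medskip

\noindent 1.4. We do not prove the implication $\Leftarrow$ in \eqref{conj}. We also do not know whether, in the cases of Theorem \ref{main}, the quotient $\mc S/\CC$ is always Kobayashi hyperbolic at all of its points, or whether the theorem holds for $\PP^m$ with $m\geq 3$.

\medskip

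\textit{\textbf{Some notations.}} The field $k$ is algebraically closed, and algebras and modules are finite dimensional over $k$. We write $|M|=\dim_k M$. For an algebra $\Lambda$ of finite global dimension, $K\cong\ZZ^n$ is the Grothendieck group, $\ef{-}{-}$ is the Euler form, and $q(v)=\ef vv$. Inside linear and bilinear forms a module stands for its class. A \textit{brick} is a module with endomorphism ring $k$.

A \textit{weight} is a linear function $\theta:K_\RR\to\RR$. A module $M$ is called
\begin{itemize}
\item \textit{$\theta$-semistable}, if $\theta(M)=0$ and $\theta(U)\leq 0$ for all $U\subset M$; it is \textit{$\theta$-stable} if moreover $M\neq0$ and $\theta(U)<0$ for $U\neq 0,M$ (see \cite{Ki});
\item \textit{$\theta$-negative}, if $\theta(U)<0$ for all non-zero submodules $U$;
\item \textit{$\theta$-positive}, if $\theta(N)>0$ for all non-zero quotients $N$.
\end{itemize}
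For fixed $M$ the last two conditions are open in $\theta$. We put $\theta_\alpha=\ef{\alpha}{-}$.

As in \cite{DK2,OW}, stability conditions are required to have the support property with respect to $K$.\footnote{They form a union of connected components of the space of all locally finite stability conditions (see \cite[Appendix B]{BM}). Extending $u$ by zero, one obtains Theorem \ref{main} for that space as well.}

\section{On the semistable modules of wild hereditary categories}\label{sec wild}

In this section $Q$ is a connected wild acyclic quiver with $n$ vertices, and $\mc A=\modu kQ$. For $Y\in\mc A$ we denote by $Y^\perp$ the category of modules $V$ with $\Hom(Y,V)=\Ext^1(Y,V)=0$, and we define ${}^\perp Y$ dually.

\subsection{Known facts}
We write $\beta\hookrightarrow\alpha$ if every representation of dimension vector $\alpha$ has a subrepresentation of dimension vector $\beta$. A general representation has subrepresentations of these dimension vectors only. By $\ext(\alpha,v)$ we denote the generic, that is minimal, value of $\dim\Ext^1(Y,V)$ for $Y,V$ of dimension vectors $\alpha,v$. A \textit{Schur root} is the dimension vector of a brick; a general representation of this dimension vector is then a brick. We use two results of \cite[Theorems 5.4, 6.1]{Sc} (see \cite{CB} for positive characteristic):
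\begin{itemize}
\item[\textbf{G1}] $\displaystyle \ext(\alpha,v)=\max_{\beta\hookrightarrow\alpha}\bigl(-\ef\beta v\bigr)=\max_{w\hookrightarrow v}\bigl(-\ef{\alpha}{v-w}\bigr)$.
\item[\textbf{G2}] If $\alpha$ is a Schur root, $\beta\hookrightarrow\alpha$ and $\beta\neq 0,\alpha$, then $\ef\beta\alpha>\ef\alpha\beta$.
\end{itemize}

Let $\tau$ be the Auslander--Reiten translation and $\Phi$ the Coxeter transformation, so that $\ef ab=-\ef b{\Phi a}$ and $\Phi$ is an isometry. The following facts can be found in the survey \cite{Ke2}.
\begin{itemize}
\item[\textbf{W1}] An indecomposable module with $q\leq0$ is regular. On regular modules $\tau$ is an autoequivalence, which preserves $\Ext^1$ and acts on classes by $\Phi$. Submodules of regular modules have no preinjective summands, and quotients have no preprojective summands. Hence the image of a map between regular modules is regular.
\item[\textbf{W2}] (\cite{Ba}, \cite{Ke1}) If $R,R'$ are non-zero regular modules, then $\Hom(R,\tau^jR')\neq0$ and $\Hom(\tau^jR,R')=0$ for $j\gg0$. By the Auslander--Reiten formula it follows that
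\[
\ef{R}{\Phi^jR'}>0>\ef{\Phi^jR'}{R}\qquad\text{for } j\gg0 .
\]
\item[\textbf{W3}] (\cite{Ri}, \cite{St}, \cite{CBK}) Let $n\geq3$. There exists a quasi-simple regular exceptional module $F$. Let $0\to E\to R\to F\to 0$ be the Auslander--Reiten sequence, where $E=\tau F$. The exact, extension-closed subcategory $F^\perp={}^\perp E$ is equivalent to $\modu kQ'$ for a connected wild quiver $Q'$ with $n-1$ vertices. The module $R$ lies in $F^\perp$ and is regular there.
\end{itemize}

\subsection{The cones $C(\alpha)$}
For a dimension vector $\alpha$ we consider the rational polyhedral cone
\[
C(\alpha)=\{v\in\RR_{\geq0}^n:\ \ef\alpha v=0,\ \ \ef\beta v\geq0\ \text{ for all }\beta\hookrightarrow\alpha\}.
\]

\begin{lemma}\label{cone}\mbox{}
\begin{itemize}
\item[\textbf{(a)}] For a dimension vector $v$ the following are equivalent: $v\in C(\alpha)$; $V\in Y^\perp$ for a general pair $(Y,V)$ of dimension vectors $(\alpha,v)$; $v$ is the class of a $\theta_\alpha$-semistable module. In particular $C(\alpha)$ depends only on the ray of $\alpha$, and it is generated by finitely many classes of $\theta_\alpha$-stable modules.
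\item[\textbf{(b)}] Let $V_j$ be non-zero modules and let $\epsilon_j\to0$. Assume that $|\theta_\alpha(V_j)|\leq\epsilon_j|V_j|$ and $\theta_\alpha(U)\leq\epsilon_j|V_j|$ for all $U\subset V_j$. Then each limit point of $[V_j]/|V_j|$ lies in $C(\alpha)$. This applies if $V_j$ is $\theta_j$-semistable and $\theta_j\to\theta_\alpha$.
\item[\textbf{(c)}] If $q<0$ on all $\theta_\alpha$-stable modules, then $q<0$ on $C(\alpha)\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(b)} The second formula in \textbf{G1} gives $\ext(\alpha,[V_j])\leq2\epsilon_j|V_j|$. By the first formula, $\ef\beta{V_j}\geq-2\epsilon_j|V_j|$ for all $\beta\hookrightarrow\alpha$. Divide by $|V_j|$ and pass to the limit.

\textbf{(a)} The first two conditions are equivalent by \textbf{G1}. If $V\in Y^\perp$ and $U\subset V$, then $\Hom(Y,U)=0$, so $\theta_\alpha(U)\leq0$. Thus $V$ is semistable. The third condition implies the first by \textbf{(b)}, applied to a constant sequence. For the last assertion, take integral generators of $C(\alpha)$ and the stable factors of corresponding semistable modules.

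\textbf{(c)} Write $v=\sum c_i[X_i]$ with $c_i>0$ and pairwise non-isomorphic stable $X_i$. For $i\neq j$ we have $\Hom(X_i,X_j)=0$, so $\ef{X_i}{X_j}\leq0$. Hence $q(v)\leq\sum c_i^2q(X_i)<0$.
\end{proof}

\subsection{Good cones and their properties}

\begin{df}\label{good}
A \underline{good cone} is a non-empty open cone $\mc O\subset\{v\in\RR^n_{>0}:q(v)<0\}$, such that for each dimension vector $\alpha\in\mc O$:
\begin{itemize}
\item some positive multiple of $\alpha$ is a Schur root;
\item $q<0$ on $C(\alpha)\setminus\{0\}$.
\end{itemize}
\end{df}

\begin{lemma}\label{translate}
Let $\mc O$ be a good cone and $\alpha\in\mc O$ a dimension vector.
\begin{itemize}
\item[\textbf{(a)}] The weight $\theta_\alpha$ is negative on non-zero preprojective modules and positive on non-zero preinjective modules. All $\theta_\alpha$-semistable modules are regular.
\item[\textbf{(b)}] For $j\in\ZZ$ the cone $\Phi^j\mc O$ is good, and $C(\Phi^j\alpha)=\Phi^jC(\alpha)$.
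\item[\textbf{(c)}] There exist $n-1$ $\theta_\alpha$-stable modules with linearly independent classes.
\end{itemize}
\end{lemma}

\begin{proof}
By \textbf{W1}, each rational point of $\Phi^j\mc O$ has a multiple which is the class of a regular brick. So $\Phi^j\mc O\subset\RR^n_{\geq0}$. Since this cone is open, it lies in $\RR^n_{>0}$. For the indecomposable projective $P_x$ and injective $I_x$, and $j\geq0$, we get
\[
\ef\alpha{\tau^{-j}P_x}=-(\Phi^{j+1}\alpha)_x<0,\qquad \ef\alpha{\tau^jI_x}=(\Phi^{-j}\alpha)_x>0 .
\]
Direct summands of semistable modules have weight zero, so \textbf{(a)} follows. The same argument applies to each $\Phi^j\alpha$.

We may assume that $\alpha$ is a Schur root. By Lemma \ref{cone} \textbf{(a)}, the integral points of $C(\alpha)$ are classes of modules $V\in Y^\perp$, with $Y$ a brick of class $\alpha$. Both $Y$ and $V$ are regular, so $\tau^jV\in(\tau^jY)^\perp$. Hence $\Phi^jC(\alpha)\subset C(\Phi^j\alpha)$. The same argument for $\Phi^j\alpha$ gives the opposite inclusion, and \textbf{(b)} follows.

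Put $v_0=\alpha+\Phi\alpha\in\RR^n_{>0}$. Then $\ef\beta{v_0}=\ef\beta\alpha-\ef\alpha\beta$. This vanishes for $\beta=\alpha$ and, by \textbf{G2}, is positive for all other non-zero $\beta\hookrightarrow\alpha$. So $C(\alpha)$ contains a neighbourhood of $v_0$ in $\ker\theta_\alpha$. Now \textbf{(c)} follows from Lemma \ref{cone} \textbf{(a)}.
\end{proof}

\begin{lemma}\label{position}
Let $\alpha_0$ be a dimension vector in a good cone, and let $R$ be a non-zero regular module. For $j\gg0$:
\begin{itemize}
\item[\textbf{(a)}] if $\alpha=\Phi^{-j}\alpha_0$, then $\ef\alpha I>0>\ef I\alpha$ for each non-zero regular quotient $I$ of $R$;
\item[\textbf{(b)}] if $\alpha=\Phi^{j}\alpha_0$, then $R$ is $\theta_\alpha$-negative, and $\ef Rv>0>\ef vR$ for each $v\in C(\alpha)\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
A multiple of $\alpha_0$ is the class of a regular module. The submodules and quotients of $R$ have finitely many classes, so \textbf{W2} applies to the regular ones simultaneously. This gives \textbf{(a)}. Together with \textbf{W1} and Lemma \ref{translate} \textbf{(a)}, it shows that $R$ is negative in \textbf{(b)}. Finally $C(\Phi^j\alpha_0)=\Phi^jC(\alpha_0)$, and $C(\alpha_0)$ is generated by finitely many classes of regular modules. We apply \textbf{W2} to them.
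\end{proof}

\subsection{Existence of good cones}

\begin{prop}\label{good exists}
Each connected wild acyclic quiver has a good cone.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=2$ we have $Q=K(l)$ with $l\geq3$, and we take $\mc O=\{v\in\RR^2_{>0}:q(v)<0\}$. Its integral points are Schur roots \cite{Kac}. Let $\alpha\in\mc O$, $v\neq0$ and $\ef\alpha v=0$. Then $\alpha,v$ are independent. The Euler form has determinant $1$, so $q(\alpha)q(v)=\det(\alpha,v)^2>0$. Hence $q(v)<0$.

Let $n\geq3$. Take $E,R,F$ as in \textbf{W3} and put $\mc A'=F^\perp={}^\perp E$. Then $K=K(\mc A')\oplus\ZZ[E]$, and the Auslander--Reiten sequence gives
\begin{equation}\label{E and R}
\RHom(V,E)=0,\qquad \RHom(E,V)\cong\RHom(R,V)\qquad\text{for } V\in\mc A'.
\end{equation}
We denote by $C'(-)$ the cones of the category $\mc A'$. By induction and Lemmas \ref{translate} \textbf{(b)}, \ref{position} \textbf{(a)}, there exists a good cone $\mc O'$ for $\mc A'$ such that
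\begin{equation}\label{ineq I}
\ef\gamma I>0>\ef I\gamma
\end{equation}
for all $\gamma\in\mc O'$ and all non-zero regular quotients $I$ of $R$ in $\mc A'$. Indeed, these finitely many strict inequalities hold at one point of a good cone, and we shrink the cone around it. Taking $I=R$, we get $\ef E\gamma<0$ on $\mc O'$.

Fix an integral $\alpha'\in\mc O'$. We claim that $\Hom(E,V)=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $V\in\mc A'$ is $\theta_{\alpha'}$-semistable in $\mc A'$;
\item[(ii)] $V$ is a general object of $\mc A'$ whose class is a Schur root $\gamma\in\mc O'$.
\end{itemize}
In both cases $V$ is regular in $\mc A'$, so the image $I$ of a non-zero map $R\to V$ satisfies \eqref{ineq I}. In case (i) this contradicts $\theta_{\alpha'}(I)\leq0$. In case (ii) it contradicts $\ef I\gamma\geq\ef\gamma I$, which holds by \textbf{G2}. The claim follows from \eqref{E and R}.

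Let $\mc O_\epsilon$ be the open cone of positive multiples of the vectors
\[
\gamma+t[E],\qquad \gamma\in K(\mc A')_\RR,\quad \|\gamma-\alpha'\|<\epsilon,\quad 0<t<\epsilon .
\]
For small $\epsilon$ these vectors satisfy $q<0$, $\gamma\in\mc O'$ and $t\leq-\ef E\gamma$. We show in three steps that $\mc O_\epsilon$ is good for small $\epsilon$.

\smallskip
\textit{Step 1: Schur roots.} A rational point of $\mc O_\epsilon$ has a multiple $\gamma+m[E]$, where $\gamma\in\mc O'$ is a Schur root of $\mc A'$ and $m$ is an integer with $0<m\leq-\ef E\gamma$. Let $Y\in\mc A'$ be a general brick of class $\gamma$. By (ii) we have $\Hom(E,Y)=0$ and $\dim\Ext^1(E,Y)\geq m$. Choose $m$ independent classes in $\Ext^1(E,Y)$. They define an extension
\[
0\longrightarrow Y\longrightarrow M\longrightarrow E^m\longrightarrow0\qquad\text{with }\Hom(E,M)=0 .
\]
Since $\Hom(Y,E)=0$, an endomorphism of $M$ preserves $Y$ and acts on it by a scalar. After subtracting this scalar it factors through $E^m$, and therefore vanishes. So $M$ is a brick. It follows also that $\mc O_\epsilon\subset\RR^n_{\geq0}$, and by openness $\mc O_\epsilon\subset\RR^n_{>0}$.

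\smallskip
\textit{Step 2: the inclusion}
\begin{equation}\label{split}
C(\alpha')\subset C'(\alpha')+\RR_{\geq0}[E].
\end{equation}
The objects of $\mc A'$ form a non-empty open subset among the representations of $Q$ of class $\alpha'$. By Lemma \ref{cone} \textbf{(a)}, an integral point of $C(\alpha')$ is therefore the class of a module $V\in Y^\perp$, with $Y\in\mc A'$ of class $\alpha'$. Put $h=\dim\Hom(V,E)$ and $e=\dim\Ext^1(V,E)$, and consider the triangle
\[
V'\longrightarrow V\longrightarrow \RHom(V,E)^*\otimes E=E^h\oplus E^e[1]\longrightarrow V'[1].
\]
We have $\RHom(V',E)=0$ and $\RHom(Y,V')=0$. As $\mc A$ is hereditary, each $H^i(V')$ lies in $\mc A'\cap Y^\perp$, and so is $\theta_{\alpha'}$-semistable in $\mc A'$. By (i) it receives no non-zero map from $E$. In the exact sequence
\[
0\to E^e\to H^0(V')\to V\to E^h\to H^1(V')\to0
\]
we must then have $e=0$ and $H^1(V')=0$. Thus $[V]=[H^0(V')]+h[E]$, which proves \eqref{split}.

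\smallskip
\textit{Step 3: negativity.} Suppose that the second condition of Definition \ref{good} fails for arbitrarily small $\epsilon$. By Lemma \ref{cone} \textbf{(c)}, there exist rational vectors $\alpha_j=\gamma_j+t_j[E]\to\alpha'$, with $\gamma_j\in\mc O'$ and $t_j>0$, and $\theta_{\alpha_j}$-stable modules $V_j$ with $q(V_j)\geq0$. By Lemma \ref{cone} \textbf{(b)}, a limit point $v\neq0$ of $[V_j]/|V_j|$ lies in $C(\alpha')$, and $q(v)\geq0$.

Let $N$ be a non-zero quotient of $E$. Then $\Ext^1(E,N)=0$, and $\Ext^1(Y,N)=0$ for all $Y\in\mc A'$. So $\ef EN>0$ and $\ef{\gamma_j}N\geq0$. This shows that $E$ is $\theta_{\alpha_j}$-positive, and hence $\Hom(E,V_j)=0$. In the limit we obtain $\ef Ev\leq0$.

By \eqref{split}, $v=v'+m[E]$ with $v'\in C'(\alpha')$ and $m\geq0$. If $v'=0$, then $\ef Ev=m>0$, which is impossible. So $v'\neq0$. Using $\ef{v'}E=0$ we find
\[
q(v)=q(v')+m\ef Ev\leq q(v')<0 ,
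\]
a contradiction. The proposition is proved.
\end{proof}

\section{Preliminaries on stability conditions}\label{sec prel}

In Sections \ref{sec prel}, \ref{sec NR} and \ref{sec psh}, $\Lambda$ is an algebra of global dimension at most two with $n\geq2$ simple modules. We put $\mc A=\modu\Lambda$ and $\mc T=D^b(\mc A)$.

\subsection{Comments on $\st(\mc T)$}
We use the following standard facts (\cite{Br1}, \cite[Section 9]{Br2}, \cite[Section 3 and Appendix B]{BM}).

The map $\sigma=(Z,\mc P)\mapsto Z$ is a local biholomorphism $\st(\mc T)\to\Hom(K,\CC)$. The largest and smallest Harder--Narasimhan phases $\phi^\pm(X)$ of a non-zero object depend continuously on $\sigma$. Each $\mc P(t)$ is an abelian category of finite length, whose short exact sequences are the triangles with terms in $\mc P(t)$. Its simple objects are called $\sigma$-stable. A $\sigma$-stable object remains stable near $\sigma$.

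The action of $\lambda\in\CC$ multiplies $Z$ by $e^{-\ri\pi\lambda}$ and lowers all phases by $\re\lambda$. If $\re Z>0$ on all simple modules, then $Z$ is the central charge of a stability condition with $\mc A=\mc P(-\frac12,\frac12)$.

\subsection{The open set $\mc W$}
We define
\[
\mc W=\{(Z,\mc P)\in\st(\mc T):\ \mc A\subset\mc P(-1,1)\}.
\]
It suffices to test this condition on the simple modules, so $\mc W$ is open.

\begin{lemma}\label{W lemma}
Let $(Z,\mc P)\in\mc W$ and $\theta=\im Z$.
\begin{itemize}
\item[\textbf{(a)}] A module lies in $\mc P(0,1)$, $\mc P(0)$, $\mc P(-1,0)$ iff it is $\theta$-positive, $\theta$-semistable, $\theta$-negative, respectively.
\item[\textbf{(b)}] If $X\in\mc P(0,1)$, then $H^i(X)=0$ for $i\neq-1,0$. The module $H^0(X)$ is $\theta$-positive, and $H^{-1}(X)$ is $\theta$-negative.
\end{itemize}
\end{lemma}

\begin{proof}
For the standard t-structure we have $\mc T^{\leq-1}\subset\mc P(>0)$ and $\mc T^{\geq1}\subset\mc P(<0)$. Passing to orthogonals, $\mc P(\leq0)\subset\mc T^{\geq0}$ and $\mc P(\geq0)\subset\mc T^{\leq0}$. Hence
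\[
\mc P(0,1)\subset\mc T^{[-1,0]},\qquad \mc P(0)\subset\mc A,\qquad \mc P(-1,0)\subset\mc T^{[0,1]}.
\]
Group the Harder--Narasimhan factors of a module $M$ into $M_+\in\mc P(0,1)$, $M_0\in\mc P(0)$ and $M_-\in\mc P(-1,0)$. The cohomology sequences show that these are modules, and that they are the factors of a filtration of $M$ in $\mc A$. Here $M_+$ is a submodule and $M_-$ is a quotient. We have $\theta(M_0)=0$, and $\pm\theta(M_\pm)>0$ unless $M_\pm=0$.

It follows that $M=M_+$, $M=M_0$ or $M=M_-$ when $M$ is positive, semistable or negative, respectively. For the converse we use that there are no maps from higher to lower phases. If $M=M_+$, then $N=N_+$ for each quotient $N$. If $M=M_0$, then $U_+=0$ for each submodule $U$. If $M=M_-$, then $U=U_-$ for each submodule $U$. This proves \textbf{(a)}.

Let $X\in\mc P(0,1)$. For modules $N\in\mc P(\leq0)$ we have $\Hom(H^0(X),N)=\Hom(X,N)=0$. For modules $N\in\mc P(\geq0)$ we have $\Hom(N,H^{-1}(X))=\Hom(N[1],X)=0$. So $H^0(X)\in\mc P(0,1)$ and $H^{-1}(X)\in\mc P(-1,0)$, and \textbf{(b)} follows from \textbf{(a)}.
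\end{proof}

\section{The NR property and the boundary of $\mc W$}\label{sec NR}

\begin{df}\label{NR}
A weight $\theta$ has the \underline{NR property} if for all non-zero $\theta$-semistable modules $X,X'$:
\begin{itemize}
\item[\textbf{NR1}] $\Ext^2(X,X')=0$;
\item[\textbf{NR2}] $q(X)\leq0$;
\item[\textbf{NR3}] there exist a $\theta$-negative module $M$ and a $\theta$-positive module $M'$ with $\ef XM<0$ and $\ef{M'}X<0$.
\end{itemize}
\end{df}

\begin{prop}\label{closed}
Let $\sigma=(Z,\mc P)$ lie in the closure of $\mc W$. If $\theta=\im Z$ has the NR property, then $\sigma\in\mc W$.
\end{prop}

\begin{proof}
Take $\sigma_j=(Z_j,\mc P_j)\in\mc W$ converging to $\sigma$, and put $\theta_j=\im Z_j$. By continuity $\mc A\subset\mc P[-1,1]$. We have to exclude that $\phi^+(S)=1$ or $\phi^-(S)=-1$ for some module $S$. The duality between $\Lambda$ and $\Lambda^{op}$ reverses the phases and the sign of $\theta$, and it preserves the hypotheses. So we may suppose that $\phi^+(S)=1$. Then there exists a $\sigma$-stable object $X$ of phase $1$ with $\Hom(X,S)\neq0$.

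\smallskip
\textit{Step 1: $X$ is a $\theta$-semistable module.} For large $j$ the object $X$ is $\sigma_j$-stable of phase close to $1$. This phase is less than $1$, because $S\in\mc P_j(-1,1)$ and $\Hom(X,S)\neq0$. By Lemma \ref{W lemma} \textbf{(b)}, the only possibly non-zero cohomology modules of $X$ are $N=H^0(X)$, which is $\theta_j$-positive, and $N'=H^{-1}(X)$, which is $\theta_j$-negative.

In the limit, $\theta\geq0$ on the quotients of $N$ and $\theta\leq0$ on the submodules of $N'$. Also $\theta(N)-\theta(N')=\theta(X)=0$. Therefore $N$ and $N'$ are both $\theta$-semistable. By \textbf{NR1} we have $X\cong N\oplus N'[1]$. Since $X$ is indecomposable and $\Hom(N'[1],S)=0$, we get $X\cong N$.

\smallskip
\textit{Step 2: a contradiction.} Let $\mc M$ be the class of modules $M\in\mc P[-1,0]$ with $\ef XM<0$. It is non-empty. Indeed, the module $M$ of \textbf{NR3} is $\theta_j$-negative for large $j$, so it lies in $\mc P_j(-1,0)$, and hence in $\mc P[-1,0]$.

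Each $M\in\mc M$ fits in a triangle
\[
M_0\longrightarrow M\longrightarrow M_-\longrightarrow M_0[1],\qquad M_0\in\mc P(0),\quad M_-\in\mc P[-1,0).
\]
Choose $M$ so that the length of $M_0$ in $\mc P(0)$ is minimal. Since $\ef XM<0$ and the global dimension is at most two, there exists a non-zero map $f:X[-1]\to M$. Its cone $\widetilde M$ is an extension of $X$ by $M$, so it is a module. By \textbf{NR2},
\[
\ef X{\widetilde M}=\ef XM+q(X)<0 .
\]
The object $X[-1]$ is simple in $\mc P(0)$. Hence $f$ factors through a monomorphism $X[-1]\to M_0$ in $\mc P(0)$, and the octahedral axiom gives a triangle
\[
M_0/X[-1]\longrightarrow\widetilde M\longrightarrow M_-\longrightarrow (M_0/X[-1])[1].
\]
So $\widetilde M\in\mc M$, and its factor of phase $0$ is shorter than $M_0$. This contradicts the choice of $M$.
\end{proof}

\section{Constructing plurisubharmonic functions}\label{sec psh}

\begin{theorem}\label{criterion}
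Assume that a weight $\theta_0$ satisfies the following two conditions:
\begin{itemize}
\item[\textbf{(a)}] all weights in a neighbourhood of $\theta_0$ have the NR property;
\item[\textbf{(b)}] there exist $\theta_0$-stable modules $X_1,\dots,X_{n-1}$ with linearly independent classes, and $\theta_0\neq0$.
\end{itemize}
Then $\st(\mc T)$ carries a function $u$ as in Theorem \ref{main}. The set $\{u>0\}$ contains stability conditions with $\mc A=\mc P(-\frac12,\frac12)$.
\end{theorem}

\begin{proof}
Let $d$ be the weight with $d(M)=|M|$. Since $\theta_0(X_1)=0\neq d(X_1)$, the weights $\theta_0$ and $d$ are independent. Choose $w\in K_\RR$ with $\theta_0(w)=1$ and $d(w)=0$. Then $[X_1],\dots,[X_{n-1}],w$ is a basis of $K_\RR$. On the closed hypersurface
\[
\Sigma=\{(Z,\mc P)\in\st(\mc T):\ Z(w)=\ri\}
\]
the functions $z_j=Z(X_j)$ are local coordinates. Put $\|z\|=\max_j|z_j|$. On $\Sigma$ the weight $\im Z$ is determined by $z$, and it tends to $\theta_0$ as $z\to0$. Fix $0<\rho\leq1/64$ so small that, on $\Sigma\cap\{\|z\|<\rho\}$, the weight $\im Z$ has the NR property and is negative on all non-zero proper submodules of all $X_j$. Define
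\[
U=\mc W\cap\Sigma\cap\{\|z\|<\rho\}.
\]
This is an open subset of $\Sigma$. It has the following four properties.
\begin{itemize}
\item[\textbf{U1}] \textit{$U$ is closed in $\Sigma\cap\{\|z\|<\rho\}$.} This is Proposition \ref{closed}.
\item[\textbf{U2}] \textit{On $U$ we have $z_j\notin(-\infty,0]$.} Indeed, if $\im z_j=0$, then $X_j$ is stable for the weight $\im Z$. By Lemma \ref{W lemma} it lies in $\mc P(0)$, so $z_j>0$.
\item[\textbf{U3}] \textit{$U$ contains points with arbitrarily small $\|z\|$.} Take the stability condition with $Z=\epsilon d+\ri\theta_0$ and $\mc A=\mc P(-\frac12,\frac12)$, where $\epsilon>0$ is small. For it $z_j=\epsilon|X_j|$.
\item[\textbf{U4}] \textit{The action map $\CC\times U\to\st(\mc T)$ is an open embedding.} In the coordinates $Z(w),Z(X_j)$ it is $(\lambda,z)\mapsto e^{-\ri\pi\lambda}(\ri,z)$, so it is a local biholomorphism. If $\sigma$ and $\lambda\sigma$ both lie in $U$, then $\lambda\in2\ZZ$ by the definition of $\Sigma$. Then $\lambda=0$ by the definition of $\mc W$.
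\end{itemize}

By \textbf{U2} the principal cube roots $\zeta_j=z_j^{1/3}$ are holomorphic on $U$, and they are local coordinates. They satisfy $\re\zeta_j\geq|\zeta_j|/2$ and $|\zeta_j|\leq1/4$. The function
\[
\psi=\sum_{j=1}^{n-1}\bigl(|\zeta_j|^2-\re\zeta_j\bigr)
\]
is smooth and strictly plurisubharmonic on $U$, and
\begin{equation}\label{peak}
-(n-1)\|z\|^{1/3}\leq\psi\leq-\tfrac14\|z\|^{1/3}.
\end{equation}
Put $\delta=\rho^{1/3}/8$. Using \textbf{U4}, we define
\[
u(\lambda\sigma)=\max\{0,\ 1+\psi(\sigma)/\delta\}\quad\text{for }\lambda\in\CC,\ \sigma\in U,\qquad u=0\ \text{ outside }\CC\cdot U.
\]
This function is $\CC$-invariant and takes values in $[0,1]$. By \textbf{U3} and \eqref{peak} it is positive at points of the required form. It is continuous and plurisubharmonic on the open set $\CC\cdot U$, and it is smooth and strictly plurisubharmonic on $\{u>0\}/\CC$.

By \eqref{peak}, $u$ vanishes outside the set $L=\CC\cdot(U\cap\{\|z\|\leq\rho/8\})$. So it remains to show that $L$ is closed in $\st(\mc T)$. Let $\lambda_j\sigma_j\to\sigma$, where $\sigma_j\in U$ and $\|z(\sigma_j)\|\leq\rho/8$. The central charges of the $\sigma_j$ are bounded and bounded away from zero, and the central charge of $\sigma$ is non-zero. Hence $\im\lambda_j$ is bounded. For a simple module $S$, the phase $\phi^+_{\sigma_j}(S)$ lies in $(-1,1)$, while $\phi^+_{\sigma_j}(S)-\re\lambda_j$ converges. Hence $\re\lambda_j$ is bounded too.

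Passing to a subsequence, $\lambda_j\to\lambda$ and $\sigma_j\to(-\lambda)\sigma$. The limit lies in $\Sigma\cap\{\|z\|\leq\rho/8\}$, and so in $U$ by \textbf{U1}. Thus $\sigma\in L$.
\end{proof}

\begin{coro}\label{consequences}
Under the assumptions of Theorem \ref{criterion}, statements \textbf{(a)}, \textbf{(b)}, \textbf{(c)} of Corollary \ref{coro geometry} hold.
\end{coro}

\begin{proof}
Let $M$ be a connected smooth algebraic variety, for example $\CC$. Bounded plurisubharmonic functions on $M$ are constant, since they extend from an affine open subset to a smooth projective compactification. Let $f:M\to\mc S$ be a holomorphic map whose image meets $\{u>0\}$. Then $u\circ f$ is a positive constant, so $f$ maps to $\CC\cdot U\cong\CC\times U$. The bounded holomorphic functions $z_j$ of the second factor are constant on $M$, and $z$ has discrete fibres on $U$. So $f(M)$ lies in one orbit. As $n\geq2$, this gives \textbf{(a)} and the first part of \textbf{(b)}.

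The quotient $\mc S/\CC$ is a complex manifold \cite[Proposition 3.2]{DK2}. By a theorem of N. Sibony \cite{Si}, the Kobayashi metric of a manifold is non-degenerate at each point near which some globally bounded plurisubharmonic function is smooth and strictly plurisubharmonic. This completes \textbf{(b)}.

The integral curves of a complete holomorphic vector field are entire curves. By \textbf{(b)} the field is tangent to the orbits on $\mc S\cap\{u>0\}$, and by the identity principle on all of $\mc S$. So any two complete fields are linearly dependent at each point. This excludes a factor $\CC^2$. Near a semisimple point of a Frobenius manifold there are coordinates $x_1,\dots,x_n$ in which the unit and Euler fields are $\sum\partial_{x_i}$ and $\sum x_i\partial_{x_i}$. For $n\geq2$ they are independent at a general point, so they cannot both be complete.
\end{proof}

\section{Application to $\st(D^b(Q))$}\label{sec Q}

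The next proposition, together with Section \ref{sec psh}, proves Theorem \ref{main} and Corollary \ref{coro geometry} for quivers.

\begin{prop}\label{quiver}
Let $Q$ be a connected wild acyclic quiver. Then $\Lambda=kQ$ has a weight satisfying the assumptions of Theorem \ref{criterion}.
\end{prop}

\begin{proof}
By Proposition \ref{good exists} we can take a dimension vector $\alpha$ in a good cone. Put $\theta_0=\theta_\alpha$. Assumption \textbf{(b)} is Lemma \ref{translate} \textbf{(c)}.

Let $\theta$ be close to $\theta_\alpha$. Property \textbf{NR1} is trivial. Since $q<0$ on $C(\alpha)\setminus\{0\}$, Lemma \ref{cone} \textbf{(b)} shows that $q(X)<0$ for each non-zero $\theta$-semistable module $X$. This is \textbf{NR2}. Applied to the direct summands of $X$, it shows that $X$ is regular.

Let $P$ and $I$ be the sums of all indecomposable projective and injective modules, respectively. Submodules of $P$ are projective, and quotients of $I$ are injective. By Lemma \ref{translate} \textbf{(a)} and openness, $P$ is $\theta$-negative and $I$ is $\theta$-positive. Finally
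\begin{equation}\label{P and I}
\ef XP=-|\tau X|<0,\qquad \ef IX=-|\tau^{-1}X|<0
\end{equation}
for each non-zero regular module $X$. This gives \textbf{NR3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro DK}]
The space $\st(D^b(Q))$ is the product of the stability spaces of the connected components of $Q$ (see \cite{DK2}). If one component is wild, the pullback of its function $u$ is bounded, plurisubharmonic, and not locally constant. No smooth algebraic variety carries such a function.
\end{proof}

\section{Application to del Pezzo surfaces}\label{sec dP}

\subsection{Extensions of wild quivers by regular modules}
Let $Q$ be a connected wild acyclic quiver, and let $R_1,\dots,R_r$ be non-zero regular modules. We denote by $\Lambda=kQ[R_1,\dots,R_r]$ the algebra obtained by adjoining $r$ sources, whose projective modules have radicals $R_1,\dots,R_r$.

A $\Lambda$-module $M$ consists of a $kQ$-module $Y$, vector spaces $V_i$, and linear maps $f_i:V_i\to\Hom(R_i,Y)$. Put $m_i=\dim V_i$, and let $S_i$ be the new simple modules, which are injective. Then $Y\subset M$ and $M/Y=\bigoplus S_i^{m_i}$. For $N\in\modu kQ$ and $p\geq0$ we have
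\begin{equation}\label{exts}
\Ext^p_\Lambda(N,M)=\Ext^p_{kQ}(N,Y),\qquad \Ext^{p+1}_\Lambda(S_i,Y)=\Ext^p_{kQ}(R_i,Y).
\end{equation}
So $\Lambda$ has global dimension at most two, and
\begin{equation}\label{euler}
\ef M{M'}=\ef Y{Y'}+\sum_i m_i\bigl(m_i'-\ef{R_i}{Y'}\bigr).
\end{equation}
We write a weight of $\Lambda$ as $\theta=(\theta',t_1,\dots,t_r)$, where $\theta'$ is a weight of $kQ$ and $t_i=\theta(S_i)$.

\begin{prop}\label{extension}
The algebra $kQ[R_1,\dots,R_r]$ has a weight satisfying the assumptions of Theorem \ref{criterion}.
\end{prop}

\begin{proof}
By \textbf{W2} there exists a regular module $R_0$ with $\ef{R_i}{R_0}>0$ for $1\leq i\leq r$. Let $I$ be the sum of the indecomposable injective $kQ$-modules. By Proposition \ref{good exists}, Lemmas \ref{translate}, \ref{position} \textbf{(b)} and formula \eqref{P and I}, there exist a good cone $\mc O$ and a dimension vector $\alpha\in\mc O$ with the following properties. The modules $R_0,\tau R_1,\dots,\tau R_r$ are $\theta_\alpha$-negative, $I$ is $\theta_\alpha$-positive, and
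\begin{equation}\label{signs}
q(v)<0,\quad \ef v{R_0}<0,\quad \ef Iv<0,\quad \ef{R_i}v>0\qquad\text{for }v\in C(\alpha)\setminus\{0\}.
\end{equation}
Let $B$ be the open set of weights $\theta$ with $\|\theta'-\theta_\alpha\|<\epsilon$ and $0<t_i<\epsilon$ for all $i$, where $\epsilon$ is small.

\smallskip
\textit{Step 1: each $\theta\in B$ has the NR property.} Let $M\neq0$ be $\theta$-semistable. Since $t_i>0$, no $S_i$ is a submodule of $M$, so the $f_i$ are injective. Hence $Y\neq0$ and
\begin{equation}\label{bound m}
m_i\leq\dim\Hom(R_i,Y)\leq|R_i|\,|Y| .
\end{equation}
We have $\theta'(Y)=-\sum t_im_i$, and $\theta'(U)\leq0$ for all $U\subset Y$. By \eqref{bound m} and Lemma \ref{cone} \textbf{(b)}, the distance from $[Y]/|Y|$ to $C(\alpha)$ tends to zero with $\epsilon$, uniformly in $\theta$ and $M$. So for small $\epsilon$ the inequalities \eqref{signs} hold for $v=[Y]$.

Suppose that $J\neq0$ is the image of a map $Y\to\tau R_i$. The module $J$, together with the images of the $V_l$ in $\Hom(R_l,J)$, forms a quotient of $M$. Its weight is at most
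\[
\theta'(J)+\epsilon\sum_l\dim\Hom(R_l,\tau R_i).
\]
As $\tau R_i$ is $\theta_\alpha$-negative, this is negative for small $\epsilon$, uniformly in $J$. That contradicts the semistability of $M$. Hence $\Hom(Y,\tau R_i)=0$, that is, $\Ext^1(R_i,Y)=0$.

Now \eqref{exts} shows that $\Ext^2(-,M)$ vanishes on all simple $\Lambda$-modules, and \textbf{NR1} follows. By \eqref{bound m} we have $m_i\leq\ef{R_i}Y$. So \eqref{euler} gives $q(M)\leq q(Y)<0$, which is \textbf{NR2}. For small $\epsilon$ the $\Lambda$-module $R_0$ is $\theta$-negative and $I$ is $\theta$-positive. By \eqref{euler},
\[
\ef M{R_0}=\ef Y{R_0}-\sum_im_i\ef{R_i}{R_0}<0,\qquad \ef IM=\ef IY<0 .
\]
This is \textbf{NR3}.

\smallskip
\textit{Step 2: a weight in $B$ with enough stable modules.} Let $X$ be a $\theta_\alpha$-stable $kQ$-module. By \eqref{signs} there exist non-zero maps $g_i:R_i\to X$. Let $M_i$ be the $\Lambda$-module with $Y=X$, $V_i=k\,g_i$, and $V_l=0$ for $l\neq i$.

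Choose a rational $\beta\in\mc O$ close to $\alpha$ with $t:=-\theta_\beta(X)>0$, and put $\theta_0=(\theta_\beta,t,\dots,t)$. If $\beta$ is close enough, then $\theta_0\in B$, and $\theta_\beta(U)+t<0$ for all non-zero proper $U\subset X$.

We have $\theta_0(M_i)=0$. A non-zero proper submodule of $M_i$ is either a non-zero $U\subset X$, or has class $[U]+[S_i]$ with $U\subset X$ non-zero and proper. In both cases its weight is negative. So $M_1,\dots,M_r$ are $\theta_0$-stable. The $\theta_\beta$-stable $kQ$-modules given by Lemma \ref{translate} \textbf{(c)} are also $\theta_0$-stable. Together their classes form a basis of $\ker\theta_0$.
\end{proof}

\subsection{Exceptional collections on del Pezzo surfaces}
Here $k=\CC$, and $X$ is a del Pezzo surface with canonical bundle $\omega$.

\begin{lemma}\label{collection}
There exists a full strong exceptional collection of vector bundles $(P_1,\dots,P_m,G_1,\dots,G_r)$ on $X$, with $r\geq1$, such that $\End(\bigoplus P_j)$ is the path algebra of a connected quiver and $\RHom(G_i,G_l)=0$ for $i\neq l$.
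\end{lemma}

\begin{proof}
Assume first that $X$ is not a blow-up of $\PP^2$ in one or two points. By Karpov and Nogin \cite{KN}, $X$ has a full strong exceptional collection of bundles which consists of three blocks. The bundles within a block are mutually orthogonal, and there are non-zero maps from each bundle to each bundle of a later block. We let the $P_j$ be the first two blocks. Their endomorphism algebra is the path algebra of a connected bipartite quiver.

In the two remaining cases let $H$ be the class of a line, and let $E_i$ be the exceptional curves. We take the line bundles of the divisors
\begin{gather*}
(\,0,\ E_1,\ H\ ;\ 2H\,),\\
(\,0,\ H-E_1-E_2,\ 2H-E_1-E_2\ ;\ 3H-2E_1-E_2,\ 3H-E_1-2E_2\,),
\end{gather*}
respectively, where the semicolon separates the $P_j$ from the $G_i$. The difference of the last two divisors in the second row is $E_1-E_2$, and $\mc O(\pm(E_1-E_2))$ has no cohomology. Every other difference of a later and an earlier divisor is the class of a smooth rational curve $C$ with $C^2\geq-1$. For such a curve $H^*(\mc O(-C))=0$ and $H^{>0}(\mc O(C))=0$. So both collections are strong and exceptional. They have maximal length, and hence are full \cite{KO}.

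In both cases $\Hom(P_1,P_2)$ is spanned by one injective map, and $\Hom(P_2,P_3)\neq0$. Therefore the quiver of $P_1\oplus P_2\oplus P_3$ is connected and has no relations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{coro geometry} for del Pezzo surfaces]
The collection of Lemma \ref{collection} gives an equivalence $D^b(X)\cong D^b(\modu\Lambda)$, where $\Lambda$ is the extension of a connected path algebra $kQ$ by the modules $R_i=\Hom(\bigoplus P_j,G_i)$. By Proposition \ref{extension} and Section \ref{sec psh}, it suffices to show that $Q$ is wild and that each $R_i$ is non-zero and regular.

The bundle $G_i$ corresponds to the projective cover of $S_i$. By Serre duality, $G_i\otimes\omega[2]$ corresponds to $S_i$. So we have a triangle
\[
R_i\longrightarrow G_i\longrightarrow G_i\otimes\omega[2]\longrightarrow R_i[1].
\]
As $\RHom(R_i,S_i)=0$, we have $\RHom(R_i,R_i)\cong\RHom(R_i,G_i)$. The complex $\RHom(G_i\otimes\omega[2],G_i)$ is concentrated in degrees at least $2$. Applying $\RHom(-,G_i)$ to the triangle and using the Riemann--Roch formula, we obtain
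\[
\End(R_i)=k,\qquad q(R_i)=1-\chi(G_i\otimes\omega,G_i)=-(\operatorname{rk}G_i)^2\,c_1(\omega)^2<0 .
\]
A brick with negative Euler form exists only over a wild quiver, and it is regular by \textbf{W1}. The theorem is proved.
\end{proof}

\begin{thebibliography}{HKK}

\bibitem[Ba]{Ba} D. Baer, \textit{Wild hereditary Artin algebras and linear methods}, Manuscripta Math. 55 (1986).

\bibitem[BM]{BM} A. Bayer, E. Macr\`i, \textit{The space of stability conditions on the local projective plane}, Duke Math. J. 160 (2011).

\bibitem[Br1]{Br1} T. Bridgeland, \textit{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).

\bibitem[Br2]{Br2} T. Bridgeland, \textit{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[Br3]{Br3} T. Bridgeland, \textit{Spaces of stability conditions}, Proc. Sympos. Pure Math. 80, Part 1 (2009).

\bibitem[Br4]{Br4} T. Bridgeland, \textit{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. 4 (2017).

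\bibitem[BQS]{BQS} T. Bridgeland, Y. Qiu, T. Sutherland, \textit{Stability conditions and the $A_2$ quiver}, Adv. Math. 365 (2020).

\bibitem[CB]{CB} W. Crawley-Boevey, \textit{Subrepresentations of general representations of quivers}, Bull. London Math. Soc. 28 (1996).

\bibitem[CBK]{CBK} W. Crawley-Boevey, O. Kerner, \textit{A functor between categories of regular modules for wild hereditary algebras}, Math. Ann. 298 (1994).

\bibitem[DW]{DW} H. Derksen, J. Weyman, \textit{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011).

\bibitem[DK1]{DK1} G. Dimitrov, L. Katzarkov, \textit{Non-semistable exceptional objects in hereditary categories}, arXiv:1311.7125.

\bibitem[DK2]{DK2} G. Dimitrov, L. Katzarkov, \textit{Some new categorical invariants}, arXiv:1602.09117.

\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov, M. Kontsevich, \textit{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

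\bibitem[Kac]{Kac} V. Kac, \textit{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).

\bibitem[KN]{KN} B. Karpov, D. Nogin, \textit{Three-block exceptional collections over del Pezzo surfaces}, Izv. Math. 62 (1998).

\bibitem[Ke1]{Ke1} O. Kerner, \textit{Tilting wild algebras}, J. London Math. Soc. 39 (1989).

\bibitem[Ke2]{Ke2} O. Kerner, \textit{Representations of wild quivers}, CMS Conf. Proc. 19 (1996).

\bibitem[Ki]{Ki} A. King, \textit{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[KO]{KO} S. Kuleshov, D. Orlov, \textit{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. 44 (1995).

\bibitem[Li]{Li} C. Li, \textit{The space of stability conditions on the projective plane}, Selecta Math. 23 (2017).

\bibitem[Ma]{Ma} E. Macr\`i, \textit{Stability conditions on curves}, Math. Res. Lett. 14 (2007).

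\bibitem[Ok]{Ok} S. Okada, \textit{Stability manifold of $\PP^1$}, J. Algebraic Geom. 15 (2006).

\bibitem[OW]{OW} T. Otani, D. Wu, \textit{Stability conditions and algebraic hearts for acyclic quivers}, arXiv:2510.08961.

\bibitem[Ri]{Ri} C. M. Ringel, \textit{The regular components of the Auslander--Reiten quiver of a tilted algebra}, Chinese Ann. Math. Ser. B 9 (1988).

\bibitem[Sc]{Sc} A. Schofield, \textit{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem[Si]{Si} N. Sibony, \textit{A class of hyperbolic manifolds}, Ann. of Math. Stud. 100 (1981).

\bibitem[St]{St} H. Strauss, \textit{On the perpendicular category of a partial tilting module}, J. Algebra 144 (1991).

\end{thebibliography}

\end{document}
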